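# The Detection Threshold of the Wasserstein Two-Sample Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal transport cost between two samples, calibrated by permutation, is a popular multivariate two-sample test. Its local power has remained unknown in dimension $d\ge2$. Since the empirical Wasserstein distance converges only at rate $n^{-1/d}$, the test is often thought to suffer from the curse of dimensionality.

This paper determines its detection threshold, for the quadratic cost and two samples of size $n$ from smooth positive densities $f,g$ on the unit cube. The threshold is $n^{-1/2}$ for $d=2,3$, it is $n^{-1/2}(\log n)^{1/4}$ for $d=4$, and it is $n^{-1/4-1/d}$ for $d\ge5$. The power tends to one when $W_2(f,g)$ is of larger order, and to the level when it is of smaller order. Thus the test has parametric power exactly when $d\le3$, but its rate is faster than $n^{-1/4}$ in every fixed dimension.

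## 1. Introduction

Suppose $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ are independent samples from unknown densities $f$ and $g$ on $\Omega=[0,1]^d$, where $d\ge 2$. We wish to test
$$H_0:f=g\qquad\text{against}\qquad H_1:f\ne g .$$
A natural statistic is the squared Wasserstein distance between the empirical measures $P_n$ and $Q_n$:
$$W=W_2^2(P_n,Q_n)=\min_{\pi\in S_n}\frac1n\sum_{i=1}^n|X_i-Y_{\pi(i)}|^2. \tag{1.1}$$

**Definition 1.1.** Let $W'$ be the value of (1.1) after the pooled sample is split uniformly at random into two groups of size $n$. The *Wasserstein test* of level $\alpha\in(0,1)$ rejects $H_0$ when $p:=\mathbb P(W'\ge W\mid\text{data})\le\alpha$.

The test is valid for every $n$. Our concern is its *detection threshold*, the size of the difference between $f$ and $g$ at which its limiting power passes from $\alpha$ to one.

### 1.1. Two-Sample Tests Based on Optimal Transport

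Ramdas, García Trillos and Cuturi [20] analyzed Wasserstein tests on the line. In higher dimensions, Hallin, Mordant and Segers [12] proved consistency of the goodness-of-fit version, and pointed to the absence of any theory under contiguous alternatives. Maillard and Saumard [17] gave a sufficient separation for the $W_1$ permutation test under moment assumptions.

For $d\ge3$ the null value of $W_2(P_n,Q_n)$ has order $n^{-1/d}$. The triangle inequality therefore gives power one when $W_2(f,g)\gg n^{-1/d}$. This slow rate is usually read as a curse of dimensionality [5, 23], and it has motivated projected and sliced tests [22, 23]. We know of no result that locates the threshold more precisely than between $n^{-1/2}$ and $n^{-1/d}$.

One obstacle is that the central limit theorem of del Barrio and Loubes [7] degenerates at $f=g$. Feng and Mordant [10] and Feng [9] recently found the variance order and the limit law for one uniform sample matched to the uniform measure on the torus. For two uniform samples and $d\ge3$, the Poincaré inequality bounds the standard deviation of $W$ by $O(n^{-1/2-1/d})$; see [6]. These results cover neither the permutation distribution nor the mean under shrinking alternatives.

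### 1.2. Local Power of Graph-Based Tests

Much more is known for tests that count the edges between the two samples in a graph built on the pooled data. Bhattacharya [2] computed their Pitman efficiency by conditioning on the pooled sample and collapsing a sum over edges into a sum over vertices, weighted by degree. The first-order effect of an alternative vanishes if the graph is regular, or if it is undirected and the samples are balanced. Detection thresholds for nearest neighbor tests followed in [3, 16].

We carry this idea over to (1.1), whose graph is the optimal matching. Every vertex has degree one, so any part of the edge cost that depends on a single endpoint has the same total over all matchings. We show that a smooth alternative perturbs the cost by such a part plus a small remainder. The first-order effect then has mean zero, and the second-order effect can be computed.

Two difficulties are new. The graph now depends on the labels. Moreover, for $d\ge4$ the critical alternatives are not contiguous, so Le Cam's third lemma must be replaced by a coupling.

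### 1.3. Summary of Results

1. Theorem 3.1 gives the detection threshold in every dimension $d\ge2$, for arbitrary sequences of smooth densities.
2. The theorem rests on three estimates:
   - An alternative raises the mean of $W$ by an amount of order $W_2^2(f,g)$, even when $W_2(f,g)$ is far below $n^{-1/d}$ (Proposition 3.2).
   - After a term that does not depend on the labels is removed, $W$ fluctuates on at most the scale $\sigma_n$ defined below (Proposition 3.3).
   - The permutation distribution is spread out on that scale (Proposition 3.4).
3. In parametric families, the test has zero Pitman efficiency if and only if $d\ge4$ (Corollary 4.1).

## 2. Preliminaries

**Assumption 2.1.** For a fixed $M\ge1$, the densities belong to the class $\mathcal F$ of probability densities $f$ on $\Omega$ with $f\ge1/M$ and $\|f\|_{C^{3d^2}}\le M$.

Constants in $\lesssim$ and $\asymp$ depend only on $d$ and $M$. Put $\rho_n=(\log n/n)^{1/2}$ if $d=2$, and $\rho_n=n^{-1/d}$ if $d\ge3$. Define
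$$\sigma_n=\begin{cases}n^{-1},&d=2,3,\\ n^{-1}(\log n)^{1/2},&d=4,\\ n^{-1/2-2/d},&d\ge5,\end{cases}\qquad\qquad \varepsilon_n=\sqrt{\sigma_n}.$$
Both $\rho_n$ and $\varepsilon_n$ are at least $n^{-1/2}$ for $n\ge3$.

Let $u_1,u_2,\dots$ be the non-constant orthonormal Neumann eigenfunctions of $-\Delta$ on $\Omega$, which are products of cosines. Their eigenvalues $\mu_1\le\mu_2\le\cdots$ satisfy
$$\mu_k\asymp k^{2/d},\qquad \|\nabla u_k\|_\infty\lesssim\mu_k^{1/2},\qquad \sum_{k\le n}\mu_k^{-2}\asymp n^2\sigma_n^2 .$$
Write $L_0^2$ for the functions in $L^2(\Omega)$ with integral zero, and put $\|h\|_{-1}^2=\sum_k\langle h,u_k\rangle^2/\mu_k$.

We use three standard facts. The first two hold for densities that are bounded below and bounded in $C^1$.

- **(F1)** $\mathbb E\,W_2^2(P_n,f)\lesssim\rho_n^2$. For the uniform density see [1, 11]. The general case follows because the Knothe–Rosenblatt map is Lipschitz.
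- **(F2)** $W_2(f,g)\asymp\|f-g\|_{-1}$; see [21, Theorem 5.34].
- **(F3)** If $m\in\mathcal F$ and $h\in C^1\cap L^2_0$, the Neumann problem $-\operatorname{div}(m\nabla v)=h$ has a solution with $\|v\|_{C^2}\lesssim\|h\|_{C^1}$.

For (F3), reflect $m$ and $h$ evenly to obtain a periodic problem with Lipschitz data. The $W^{2,p}$ estimates give $v\in C^{1,1/2}$. The derivative $\partial_im$ jumps only across faces on which $\partial_iv=0$. Hence $-\Delta v=(h+\nabla m\cdot\nabla v)/m$ is Hölder continuous, and the Schauder estimate applies.

### 2.1. Coupling the Null and the Alternative

Fix $m\in\mathcal F$. Let $v\in C^2(\Omega)$ satisfy the Neumann condition, and suppose $h:=-\operatorname{div}(m\nabla v)$ is in $C^1$. Put
$$\gamma=\|\nabla v\|_\infty,\qquad \lambda=\gamma+\|D^2v\|_\infty+\gamma\|\nabla h\|_\infty,\qquad \delta(v)^2=\int|\nabla v|^2m\asymp\|h\|_{-1}^2 .$$
Call $v$ *admissible* if $\lambda$ is below a sufficiently small constant $c_0(d,M)$.

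Following Moser [19], consider the flow of the field $m\nabla v/(m+th)$. It preserves $\Omega$ and carries $m$ to $m+th$. The field equals $\nabla v+O(\lambda\gamma)$ and has derivative $O(\lambda)$. So the maps $T_\pm=\mathrm{id}+\xi_\pm$ at times $t=\pm1$ satisfy
$$(T_\pm)_\#m=m\pm h,\qquad \xi_\pm=\pm\nabla v+O(\lambda\gamma),\qquad \|D\xi_\pm\|_\infty\lesssim\lambda. \tag{2.1}$$

Let $Z_1,\dots,Z_{2n}$ be i.i.d. from $m$. Independently, let $s$ and $s'$ be independent and uniform on the vectors in $\{\pm1\}^{2n}$ with sum zero. Move each $Z_i$ to $T_{s_i}Z_i$. Let $W(v)$ and $W'(v)$ be the costs (1.1) of the moved points when they are split by $s$ and by $s'$, respectively. Set
$$U(v)=W(v)-W'(v),\qquad p(v)=\mathbb P(U(v)\le0\mid Z,s).$$
Then $p(v)$ has the law of the $p$-value when $f=m-h$ and $g=m+h$. The case $v=0$ is the null.

## 3. Detection Threshold of the Wasserstein Test

**Theorem 3.1.** *Let $d\ge2$, and let $f_n,g_n\in\mathcal F$ be arbitrary.*

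(a) *If $W_2(f_n,g_n)/\varepsilon_n\to\infty$, the power of the Wasserstein test tends to $1$.*

(b) *If $W_2(f_n,g_n)/\varepsilon_n\to0$, the power tends to $\alpha$.*

The theorem is deduced in Appendix A from the next three propositions. These are proved in Appendices B, C and D.

### 3.1. Response to an Alternative

Let $\mathcal M$ be the optimal matching of the unmoved points split by $s$, which is almost surely unique. Write its edges as $(x,y)$, where $x$ has label $-1$. Define
$$\Lambda(v)=\frac2n\sum_{(x,y)\in\mathcal M}(y-x)\cdot\big(\nabla v(x)+\nabla v(y)\big),\qquad \mathcal E(v)=\lambda^2\rho_n^2+\lambda\gamma\rho_n+\lambda\gamma^2 .$$

**Proposition 3.2.** *Let $v$ be admissible.*

(a) *$W(v)-W(0)=\Lambda(v)+4\delta(v)^2+R$, where $\mathbb E\Lambda(v)=0$ and $\mathbb E|R|\lesssim\mathcal E(v)$.*

(b) *$W'(v)-W'(0)\le2\delta(v)^2+R'$, where $\mathbb E|R'|\lesssim\mathcal E(v)+\gamma\rho_n/\sqrt n$.*

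(c) *The law of $((T_{s_i}Z_i)_i,s')$ is within $\int h^2/m$ of the law of $(Z,s')$ in total variation.*

### 3.2. Fluctuations Under Permutation

**Proposition 3.3.** *For $m\in\mathcal F$ there is a $2\sqrt d$-Lipschitz function $\varphi$, depending only on $m$ and $n$, with the following property. Let $f=m-h$ and $g=m+h$, where $h\in L_0^2$ and $\|h\|_{C^1}\le1/(2M)$. Then*
$$\operatorname{Var}\Big(W-\frac1n\sum_{i=1}^n\big(\varphi(X_i)+\varphi(Y_i)\big)\Big)\lesssim\sigma_n^2+\frac{\|h\|_{-1}^2+(\rho_n+\|h\|_{-1})\|h\|_\infty^2}{n}.$$

The subtracted sum does not depend on the labels, so it has no effect on the test.

**Proposition 3.4.** $\displaystyle\lim_{\eta\downarrow0}\,\limsup_{n\to\infty}\,\sup_{m\in\mathcal F}\mathbb P\big(|U(0)|\le\eta\sigma_n\big)=0$.

## 4. Applications

Let $\{f(\cdot|\theta)\}\subset\mathcal F$ be a family that is differentiable at $\theta_1$ as a map into $L^2$. Let $u$ be a direction with $\langle u,\nabla_\theta f(\cdot|\theta_1)\rangle\ne0$. By (F2), the distance $W_2(f(\cdot|\theta_1),f(\cdot|\theta_1+tu))$ has exact order $|t|$ as $t\to0$. Theorem 3.1 gives the following.

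**Corollary 4.1.** *Against $\theta_2=\theta_1+t_nu$ with $t_n\downarrow0$, the power tends to $\alpha$ if $t_n\ll\varepsilon_n$, and to $1$ if $t_n\gg\varepsilon_n$. In particular, let $t_n=K/\sqrt n$. For $d\ge4$ the limiting power is $\alpha$ for every $K$. For $d\le3$ the lower limit of the power tends to $1$ as $K\to\infty$.*

**Remark 4.2.** No test can improve on the rate $n^{-1/2}$ in such a family, so the Wasserstein test is rate-optimal for $d\le3$. The nearest neighbor test with a fixed number of neighbors has threshold $n^{-1/4}$ for $d\le8$ [3]. In those dimensions the Wasserstein test is better by a power of $n$.

## 5. Discussion

The rate $n^{-1/d}$ describes the bias of the empirical Wasserstein distance, and permutation removes that bias. What limits the power is the much smaller fluctuation $\sigma_n$. For smooth alternatives the exponent of the threshold therefore stays above $1/4$, although the constants depend on $d$.

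We have not identified the limiting power at the threshold itself. The order of smoothness in Assumption 2.1 has not been optimized. Equal sample sizes and the quadratic cost are both used in the proof, and other cases are not covered.

## Appendix A. Proof of Theorem 3.1

Put $m=(f_n+g_n)/2$, $h=(g_n-f_n)/2$ and $A=\|h\|_{C^1}$. Let $v$ be given by (F3), and put $\delta=\delta(v)$. Then $W_2(f_n,g_n)\asymp\delta\lesssim A$.

Suppose first that $\delta$ is bounded away from zero. By (F1), so is $W$, with probability tending to one. Each permuted group contains $(\frac12+o_P(1))n$ points from each density, so $W'\to0$ in probability, and the test rejects. Passing to subsequences, we may now assume that $\delta\to0$.

### A.1. Size of the Error Terms

We have $\|h\|_2^2\le\|h\|_{-1}\|\nabla h\|_2\lesssim\delta A$. The Gagliardo–Nirenberg inequality and Assumption 2.1 give $A\lesssim\|h\|_2^{1-\kappa}$ with $\kappa=(d+2)/(6d^2+d)$. Hence
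$$A\lesssim\delta^{1-\vartheta},\qquad \vartheta=\frac{2\kappa}{1+\kappa}<\frac2{3d}.$$
Let $\zeta=\max(\delta,\varepsilon_n)$. Since $\zeta\ge n^{-1/2}$, both $\rho_n\zeta^{-2\vartheta}$ and $\zeta^{1-3\vartheta}$ tend to zero. Therefore
$$A^2(\rho_n+A)=o(\zeta^2),\qquad A^2=o(\zeta). \tag{A.1}$$

Fix $t\ge1$. For large $n$ the function $tv$ is admissible, with $\gamma,\lambda=O(A)$. By (A.1), the remainders $R$ and $R'$ for $tv$ are $o(\zeta^2)$ in $L^1$.

Let $\Psi(v)=n^{-1}\sum_i\varphi(T_{s_i}Z_i)$, and put $\widetilde W=W-\Psi$ and $\widetilde W'=W'-\Psi$. Given $s$, the difference $\Psi(tv)-\Psi(0)$ is a sum of independent terms with total mean zero. By (2.1) its $L^2$ norm is $O((\delta+A^2)/\sqrt n)$.

In both parts of the theorem, $\delta/\sqrt n\le\delta\varepsilon_n=o(\zeta^2)$. Together with (A.1) and Proposition 3.3, this gives
$$\|\Psi(tv)-\Psi(0)\|_{L^2}=o(\zeta^2),\qquad \operatorname{sd}\widetilde W(tv)\le C\sigma_n+o(\zeta^2), \tag{A.2}$$
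where $C$ does not depend on $t$.

Write $e_n=\mathbb E\widetilde W(0)$. The variables $\widetilde W(0)$ and $\widetilde W'(0)$ have the same law, and both are $e_n+O_P(\sigma_n)$. By Proposition 3.2(c),
$$d_{TV}\big(\widetilde W'(v),\widetilde W'(0)\big)\to0. \tag{A.3}$$

### A.2. Proof of Part (a)

Here $\zeta=\delta$ and $\sigma_n=o(\delta^2)$. Proposition 3.2(a) and (A.2) give $\widetilde W(v)=e_n+4\delta^2+o_P(\delta^2)$. By (A.3), $\widetilde W'(v)=e_n+o_P(\delta^2)$. Hence $\mathbb Ep(v)=\mathbb P(U(v)\le0)\to0$, and the power tends to one.

### A.3. Proof of Part (b)

Here $\zeta^2=\sigma_n$ and $\delta^2=o(\sigma_n)$. The functional $\Lambda$ is linear and centered. Applying Proposition 3.2(a) to $tv$ gives
$$t\,\mathbb E|\Lambda(v)|\le\operatorname{sd}\big(W(tv)-W(0)\big)+2\,\mathbb E|R|\le2C\sigma_n+o(\sigma_n).$$
Since $t$ is arbitrary, $\Lambda(v)=o_P(\sigma_n)$. Thus $W(v)-W(0)=o_P(\sigma_n)$.

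Next put $G=(\widetilde W'(v)-e_n)/\sigma_n$ and $G_0=(\widetilde W'(0)-e_n)/\sigma_n$. By Proposition 3.2(b) and (A.2), $G\le G_0+o_P(1)$. By (A.3), $\mathbb E(\arctan G_0-\arctan G)\to0$. This bounded difference is at least $-o_P(1)$, so it tends to zero in probability. Since $G_0$ is tight, $G-G_0\to0$ in probability. Altogether, $U(v)-U(0)=o_P(\sigma_n)$.

For every $\eta>0$,
$$\mathbb E|p(v)-p(0)|\le\mathbb P(|U(0)|\le\eta\sigma_n)+\mathbb P(|U(v)-U(0)|>\eta\sigma_n).$$
So $p(v)-p(0)\to0$ in probability, by Proposition 3.4.

Finally, exchangeability gives $\mathbb P(p(0)\le x)\le x$ for all $x\in[0,1]$. It also gives $\mathbb Ep(0)=\frac12+\frac12\mathbb P(U(0)=0)$, which tends to $\frac12$. These two facts force $p(0)$ to be asymptotically uniform. Hence $\mathbb P(p(v)\le\alpha)\to\alpha$. ∎

## Appendix B. Proof of Proposition 3.2

Keeping the old matching gives upper bounds on the cost of the moved points. The main task is to show that re-optimizing gains little.

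### B.1. Convexity in the Law of the Rows

For rows $a_1,\dots,a_n\in\mathbb R^n$, let $F(a_1,\dots,a_n)=\min_\pi\sum_ia_{i,\pi(i)}$. The next lemma is a version of the convexity behind Poisson rounding in [8]. Its proof uses the tree-metric structure of discrete convex functions [14].

**Lemma B.1.** *Fix $a_3,\dots,a_n$, and put $K(a,b)=F(a,b,a_3,\dots,a_n)$. Then $\iint K\,d\eta\,d\eta\ge0$ for every compactly supported finite signed measure $\eta$ of total mass zero. Consequently, $\mathbb EF$ is a convex function of the common law of i.i.d. bounded rows.*

*Proof.* Take four rows $a,b,c,o$, regarded as distinct vertices, and superpose optimal assignments for $K(a,b)$ and $K(c,o)$. These four vertices have degree one, and all others have degree two. The alternating path from $a$ enters rows through edges of the second assignment, so it ends at $c$ or $o$. Exchanging the two assignments along this path shows that
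$$K(a,b)+K(c,o)\ge\min\{K(c,b)+K(a,o),\ K(o,b)+K(a,c)\}.$$

Fix $o$ and set $k(a,b)=K(a,b)-K(a,o)-K(b,o)+K(o,o)$. The inequality becomes $k(a,b)\ge\min\{k(a,c),k(c,b)\}$, and taking $c=o$ gives $k\ge0$. For each $t>0$ the relation $k(a,b)>t$ is therefore symmetric and transitive, so its indicator is a positive semidefinite kernel.

Integrating over $t$ shows that the continuous kernel $k$ is positive semidefinite. Moreover, $\iint k\,d\eta\,d\eta=\iint K\,d\eta\,d\eta$. The second derivative of $\mathbb EF$ in the direction $\eta$ is $n(n-1)\mathbb E\iint K\,d\eta\,d\eta$, which proves convexity. ∎

### B.2. The Gain from Re-optimizing

**Lemma B.2.** *Let the $X_i$ and $Y_j$ be i.i.d. from $m\in\mathcal F$, with optimal assignment $\pi$ for (1.1). Let $r\in C^1(\Omega^2)$ satisfy, for some $\gamma\ge0$ and $\lambda\le1/3$,*
$$|r(x,y)-r(x,y')|\le\lambda(\gamma+|x-y|+|x-y'|)\,|y-y'|,$$
$$|\nabla_xr(x,y)-\nabla_xr(x,y')|\le\lambda|y-y'|.$$
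*Let $W_r$ be the minimal average cost for $|x-y|^2+r(x,y)$. Then*
$$\mathsf G:=W+\frac1n\sum_ir(X_i,Y_{\pi(i)})-W_r\ge0\qquad\text{and}\qquad\mathbb E\,\mathsf G\lesssim\lambda^2(\gamma^2+\rho_n^2).$$

*Proof.* Nonnegativity is clear. Let $w_j$ be the optimal total quadratic cost of assigning $X_2,\dots,X_n$ to the $Y$'s other than $Y_j$. Put
$$E_j^t(x)=|x-Y_j|^2+t\,r(x,Y_j)+w_j .$$
Let $y_*(x)$ be the point $Y_j$ that minimizes $E_j^0(x)$. It is unique for almost every $x$, and $y_*(X_1)=Y_{\pi(1)}$.

Given the $Y$'s, the rows of each of the two cost matrices are i.i.d. By Lemma B.1, the expected cost lies above its tangent along the segment joining the two row laws. That is,
$$\mathbb EW_r-\mathbb EW\ge\mathbb E\big[\min_jE_j^1(X_1)-\min_jE_j^0(X_1)\big].$$
By exchangeability, it follows that $\mathbb E\,\mathsf G\le\mathbb E\int\ell\,m$, where
$$\ell(x)=\min_jE_j^0(x)+r(x,y_*(x))-\min_jE_j^1(x)\ge0 .$$
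We will prove the deterministic bound
$$\int_\Omega\ell\lesssim\lambda^2\int_\Omega\big(\gamma^2+|x-y_*(x)|^2\big)\,dx. \tag{B.1}$$
This suffices, because $m\asymp1$ and $\mathbb E|X_1-y_*(X_1)|^2=\mathbb EW\lesssim\rho_n^2$.

For $\beta>0$, let $\langle\cdot\rangle$ denote the average over two independent indices $j,j'$, each with weights proportional to $e^{-\beta E_j^t(x)}$. Write $z=Y_j-x$ and $r=r(x,Y_j)$, with primes for $j'$, and put $L=\gamma^2+|z|^2+|z'|^2$. Define
$$\Phi(t)=-\frac1\beta\int\log\sum_je^{-\beta E_j^t},\qquad I(t)=\int\langle\gamma^2+|z|^2\rangle,\qquad H(t)=\beta\int\langle L|z-z'|^2\rangle .$$
Differentiating in $t$ and using the first hypothesis, we get
$$|\Phi''|=\frac\beta2\int\langle(r-r')^2\rangle\le\tfrac32\lambda^2H,\qquad |I'|=\frac\beta2\Big|\int\langle(|z|^2-|z'|^2)(r-r')\rangle\Big|\le\tfrac32\lambda H .$$

To bound $H$, let $V=(\gamma^2+|z|^2)z$. Elementary algebra gives
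$$(V-V')\cdot(z-z')\ge\tfrac12L|z-z'|^2,\qquad |V-V'|\le\tfrac32L|z-z'| .$$
Hence, for $t\in[0,1]$, the second hypothesis yields
$$\begin{aligned}\operatorname{div}_x\langle V\rangle&=-\big\langle d\gamma^2+(d+2)|z|^2\big\rangle+\frac\beta2\Big\langle(V-V')\cdot\big(2(z-z')-t\nabla_x(r-r')\big)\Big\rangle\\&\ge-(d+2)\langle\gamma^2+|z|^2\rangle+\frac\beta4\langle L|z-z'|^2\rangle .\end{aligned}$$
On $\partial\Omega$ the vector $V$ points inward, so $\int_\Omega\operatorname{div}\langle V\rangle\le0$. Thus $H\le4(d+2)I$.

Gronwall's inequality now gives $I(t)\lesssim I(0)$, and therefore $\Phi(0)+\Phi'(0)-\Phi(1)\lesssim\lambda^2I(0)$. Letting $\beta\to\infty$ proves (B.1). ∎

### B.3. Completing the Proof

*Part (a).* Put $r(x,y)=|T_+y-T_-x|^2-|y-x|^2-4v(y)$. Every vertex has degree one, so the term $4v(y)$ contributes equally to all matchings. The gain from re-optimizing the moved points is therefore the quantity $\mathsf G$ for this $r$. By (2.1),
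$$\nabla_yr=2\big(\xi_+(y)-\xi_-(x)-2\nabla v(y)\big)+2D\xi_+(y)^{\top}(T_+y-T_-x)=O\big(\lambda(\gamma+|x-y|)\big)$$
and
$$\nabla_xr(x,y)-\nabla_xr(x,y')=2(y-y')-2DT_-(x)^\top(T_+y-T_+y')=O(\lambda|y-y'|).$$
Lemma B.2, with $C\lambda$ in place of $\lambda$, gives $\mathbb E\,\mathsf G\lesssim\mathcal E(v)$.

On each edge of $\mathcal M$,
$$\begin{aligned}|T_+y-T_-x|^2={}&|y-x|^2+2(y-x)\cdot(\nabla v(x)+\nabla v(y))+4|\nabla v(x)|^2\\&+O\big(\lambda\gamma|x-y|+\lambda\gamma^2+\lambda^2|x-y|^2\big).\end{aligned}$$
Average over the edges and use (F1). The average of $|\nabla v(x)|^2$ differs from $\delta(v)^2$ by $O(\gamma^2/\sqrt n)=O(\lambda\gamma\rho_n)$ in $L^2$. This gives the expansion. Replacing $s$ by $-s$ changes the sign of $\Lambda(v)$, so $\mathbb E\Lambda(v)=0$.

*Part (b).* From $\prod_i(1+s_ix)=(1-x^2)^n$, we see that products of an odd number of distinct signs have mean zero, and
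$$\mathbb E\,s_1\cdots s_{2k}=(-1)^k\binom nk\Big/\binom{2n}{2k}. \tag{B.2}$$
Condition on $(Z,s')$ and keep the matching that is optimal for $W'(0)$. Write $b_i=\nabla v(Z_i)$. The cost of its edge $\{i,j\}$ increases by
$$2(Z_i-Z_j)\cdot(s_ib_i-s_jb_j)+|b_i|^2+|b_j|^2-2s_is_j\,b_i\cdot b_j+O\big(\lambda\gamma|Z_i-Z_j|+\lambda\gamma^2\big).$$
Average over the $n$ edges. By (B.2) with $k=1$, the first term contributes $O(\gamma\rho_n/\sqrt n)$ in $L^2$. By (B.2) with $k=2$, the term in $s_is_j$ contributes $O(\gamma^2/\sqrt n)$. The squares contribute $2\delta(v)^2+O(\gamma^2/\sqrt n)$.

*Part (c).* This is a simple case of the approximate independence of permutation mixtures [13]. The likelihood ratio is $\mathbb E_s\prod_i(1+s_ih(z_i)/m(z_i))$. Put $\chi=\int h^2/m$, which is at most $\frac12$ when $c_0$ is small. By (B.2), the second moment of the likelihood ratio is
$$\sum_{k=0}^n\chi^{2k}\binom nk^2\Big/\binom{2n}{2k}\le\frac1{1-\chi^2}.$$
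So the total variation distance is at most $\chi$. ∎

## Appendix C. Proof of Proposition 3.3

We combine Hoeffding's decomposition with a Fourier expansion, as is done in [10] for one uniform sample. The second-order kernels are bounded below by Lemma B.1, and above by moving points.

Write $F=nW$ and $\bar\rho=\rho_n+\|h\|_{-1}$. By (F1) and (F2), $\mathbb EW\lesssim\bar\rho^2$ under each pair $(m-th,m+th)$ with $0\le t\le1$. Put $\mathcal V=n^2\sigma_n^2+n\|h\|_{-1}^2$. Since $\mu_k\asymp k^{2/d}$,
$$\sum_{k\le n}\mu_k^{-2}+\bar\rho^2\sum_{k\le n}\mu_k^{-1}+\bar\rho^2\sum_{N\le n}\frac1N\sum_{k\le N}\mu_k^{-1}\lesssim\mathcal V. \tag{C.1}$$

### C.1. Bounding the Kernels

For $2\le N\le n$, let $\mathcal G_N$ be generated by $X_1,\dots,X_{n-N}$ and all the $Y$'s. Define
$$K_N(x,x')=\mathbb E[F\mid\mathcal G_N,X_{n-1}=x,X_n=x'],\qquad K=\mathbb EK_N,$$
$$K^{\times}(x,y)=\mathbb E[F\mid X_n=x,Y_n=y].$$
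Regard these kernels as bilinear forms on $L^2_0$, by integration against Lebesgue measure. For a form $B$, write $|B|_N^2=\sum_{k,l\le N}B(u_k,u_l)^2$. Lemma B.1 gives $K_N\ge0$.

For $\eta\in L_0^2$, put
$$\xi_\eta=f^{-1}\nabla(-\Delta)^{-1}\eta,\qquad R_\eta=D\xi_\eta-(\eta/f)\,\mathrm{Id}.$$
Then $\|\xi_\eta\|_2\lesssim\|\eta\|_{-1}$, $\|R_\eta\|_2\lesssim\|\eta\|_2$ and $\|\xi_{u_k}\|_\infty\lesssim\mu_k^{-1/2}$. Also $\|\xi_\eta\|_\infty\lesssim\|\eta\|_\infty$, because the gradient of the periodic Green function is integrable.

If $\eta$ is a cosine polynomial, the flow of $f\xi_\eta/(f+t\eta)$ carries $f$ to $f+t\eta$. It has the expansion $x+t\xi_\eta+\frac12t^2R_\eta\xi_\eta+o(t^2)$. Move the last $N$ of the $X$'s along this flow to times $\pm t$, keeping the original matching as a competitor. Comparing second differences in $t$ gives
$$N(N-1)K_N(\eta,\eta)\le2N\int\big(|\xi_\eta|^2+b_N\cdot R_\eta\xi_\eta\big)f,$$
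where $b_N(x)=\mathbb E[X_n-Y_{\pi(n)}\mid\mathcal G_N,X_n=x]$. Note that $|b_N|\le\sqrt d$ and $\mathbb E\|b_N\|_2^2\lesssim\bar\rho^2$. By density, on all of $L_0^2$,
$$0\le K_N\le\frac{\Gamma_N}{N-1},\qquad\Gamma_N(\eta,\eta)=C\|\eta\|_{-1}^2+B_N(\eta,\eta), \tag{C.2}$$
where $B_N(\eta,\eta')=\int b_N\cdot(R_\eta\xi_{\eta'}+R_{\eta'}\xi_\eta)f$.

The linear functional $\eta\mapsto\int b_N\cdot R_\eta\xi_{\eta'}f$ has norm $O(\||b_N||\xi_{\eta'}|\|_2)$ on $L_0^2$. Hence
$$|B_N(\eta,\eta)|\lesssim\|\eta\|_2\min\{\|\eta\|_2,\|b_N\|_2\|\xi_\eta\|_\infty\},\qquad|B_N|_N^2\lesssim\|b_N\|_2^2\sum_{k\le N}\mu_k^{-1}. \tag{C.3}$$

Now repeat the argument without conditioning, moving all the $X$'s and all the $Y$'s. The second derivative of $\mathbb EF$ in the direction $(\eta,\eta')$ is the sum of $n(n-1)K(\eta,\eta)$, its nonnegative analogue for the $Y$'s, and $2n^2K^\times(\eta,\eta')$. Use $|\xi-\xi'|^2\le2|\xi|^2+2|\xi'|^2$, and allow both signs of $\eta'$. This gives
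$$(n-1)K\le\Gamma,\qquad2n|K^\times(\eta,\eta')|\le\Gamma(\eta,\eta)+\Gamma'(\eta',\eta'). \tag{C.4}$$
Here $\Gamma$ and $\Gamma'$ are deterministic forms of the type (C.2). They obey (C.3) with $N=n$ and $\|b\|_2\lesssim\bar\rho$.

### C.2. Components of Order at Least Two

Let $\Pi_i$ act on the variable $X_i$ as the orthogonal projection in $L^2(f)$ onto the span of $1,u_1/f,\dots,u_N/f$, where $N=n-i+1$. Define $\Pi_i'$ on $Y_i$ in the same way, using $g$. Let $\Pi$ be the product of all these projections. It commutes with the Hoeffding projections.

If $w$ is Lipschitz and $\int wf=0$, expanding $wf$ in the $u_k$ and using the Poincaré inequality gives
$$\|w-\Pi_iw\|_{L^2(f)}^2\lesssim\mu_N^{-1}\|\nabla(wf)\|_2^2\lesssim\mu_N^{-1}\|\nabla w\|_2^2 .$$
Since $\mathbb E|\nabla_{X_i}F|^2=4\mathbb EW$, we obtain
$$\mathbb E(F-\Pi F)^2\le\sum_i\mathbb E\big[(F-\Pi_iF)^2+(F-\Pi_i'F)^2\big]\lesssim\bar\rho^2\sum_{N\le n}\mu_N^{-1}\lesssim\mathcal V .$$

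It remains to bound the components of $\Pi F$ of order at least two. Each involves at least two $X$'s, or at least two $Y$'s, or exactly one of each.

Consider the components of $F$ whose two largest $X$-indices are $i<j$. Their sum is the doubly centered version of $K_N(X_i,X_j)$, with $N=n-i+1$. The Gram matrix of the functions $u_k/f$ in $L^2(f)$ is bounded below. So the image of this sum under $\Pi$ has second moment $O(\mathbb E|K_N|_N^2)$. For each $i$ there are $N-1$ choices of $j$.

On the span of $u_1,\dots,u_N$, (C.2) gives $\operatorname{tr}K_N^2\le\operatorname{tr}(K_N\Gamma_N)/(N-1)$. Using $\operatorname{tr}(K_NB_N)\le|K_N|_N|B_N|_N$, we get
$$|K_N|_N^2\lesssim\frac1N\sum_{k\le N}\frac{K_N(u_k,u_k)}{\mu_k}+\frac{|B_N|_N^2}{N^2}.$$
By (C.3) and (C.4), $\mathbb EK_N(u_k,u_k)=K(u_k,u_k)\lesssim(\mu_k^{-1}+\bar\rho^2)/n$. Therefore $\sum_NN\,\mathbb E|K_N|_N^2\lesssim\mathcal V$, by (C.1) and (C.3). The components with at least two $Y$'s are bounded in the same way.

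The components with one $X$ and one $Y$ contribute $O(n^2|K^\times|_n^2)$. On the first $n$ modes, let $H$ be the symmetric matrix with zero diagonal blocks and off-diagonal block $nK^\times$. By (C.4), $\pm H\le\Gamma\oplus\Gamma'$. Evaluating this in an eigenbasis of $H$ gives
$$n^2|K^\times|_n^2\le|\Gamma|_n^2+|\Gamma'|_n^2\lesssim\mathcal V .$$

### C.3. Components of Order One

Let $\varphi_t(x)=\mathbb E[F\mid X_1=x]$ under $(m-th,m+th)$, and take $\varphi=\varphi_0$. This function is $2\sqrt d$-Lipschitz. By symmetry it also equals $\mathbb E[F\mid Y_1=\cdot\,]$ at $t=0$.

For $\eta\in L_0^2$, with the kernels taken at parameter $t$,
$$\frac{d}{dt}\int\varphi_t\eta=-(n-1)K(\eta,h)+nK^\times(\eta,h).$$
By (C.3), $\Gamma(\eta,\eta)\lesssim\|\eta\|_2^2$, while $\Gamma(h,h)$ and $\Gamma'(h,h)$ are at most a constant times $q^2:=\|h\|_{-1}^2+\bar\rho\|h\|_\infty^2$.

Apply Cauchy–Schwarz to $K\ge0$. Apply (C.4) to the pair $(c\eta,h/c)$ and optimize over $c>0$. It follows that the derivative is $O(q\|\eta\|_2)$. Hence $\operatorname{Var}\big((\varphi_1-\varphi)(X_1)\big)\lesssim q^2$, and the same holds for $Y_1$.

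Subtracting $\sum_i(\varphi(X_i)+\varphi(Y_i))$ from $F$ alters only the components of order zero and one. The resulting variance is thus $O(\mathcal V+nq^2)$. Dividing by $n^2$ completes the proof. ∎

## Appendix D. Proof of Proposition 3.4

We construct a random oscillating alternative, as in Ingster's lower bounds [15], that no test can detect and that nevertheless shifts $U$. Deducing anti-concentration from such a shift follows the approach of Chatterjee [4].

### D.1. The Perturbation

We use orthonormal wavelets $\psi_q=2^{jd/2}\psi(2^jx-k)$, indexed by $q=(j,k)$ with $j\ge0$, where $\psi\in C^3$ has compact support. They can be chosen [18] so that every finite sum $w=\sum c_q\psi_q$ satisfies
$$\|\nabla w\|_2^2\asymp\sum4^jc_q^2,\qquad\|w\|_{H^2}^2\lesssim\sum16^jc_q^2. \tag{D.1}$$
Keep only the wavelets supported in the interior of $\Omega$. Each large level $j$ has $\asymp2^{jd}$ of them, and their supports have bounded overlap.

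Fix small $a,\kappa>0$, and select levels as follows.

- If $d\ge5$, take the single level with $2^j\rho_n\in(\kappa/2,\kappa]$.
- If $d\le3$, take the single level $j_0$ with $2^{-j_0}\in(\kappa/2,\kappa]$.
- If $d=4$, take all levels from that $j_0$ up to $\frac1{100}\log_2n$.

With sums over the selected wavelets, and independent uniform signs $\omega_q$, set
$$S=\sum_q16^{-j},\qquad c_q^2=\frac{a\,64^{-j}}{n\sqrt S},\qquad v=\sum_q\omega_qc_q\psi_q,\qquad\tau=\sum_q4^jc_q^2=\frac{a\sqrt S}n .$$
By (D.1), $\delta(v)^2\ge c\tau$ for a constant $c>0$. In each case $\tau/\sigma_n$ stays between two positive constants depending on $a$ and $\kappa$. Below, $o(\cdot)$ and $O_P(\cdot)$ refer to fixed $a$ and $\kappa$, and are uniform in $m$.

### D.2. The Perturbation Shifts $U$

*The case $d\ge5$.* We have $\|D^kv\|_\infty\lesssim2^{j(k-1)}\sqrt\tau$ for $k=1,2,3$, and $2^j\sqrt\tau\to0$. So $v$ is admissible for large $n$, with $\gamma\lesssim\sqrt\tau$ and $\lambda\lesssim2^j\sqrt\tau$. Since $2^j\rho_n\le\kappa$,
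$$\mathcal E(v)+\gamma\rho_n/\sqrt n\lesssim\kappa\tau+o(\tau). \tag{D.2}$$

The support of any one $\psi_q$ contains at most $N_*=O_P(\log n)$ sample points. Averaging over $\omega$, and applying Cauchy–Schwarz within each support, gives
$$\mathbb E[\Lambda(v)^2\mid Z,s]=\sum_qc_q^2\Lambda(\psi_q)^2\lesssim\tau\,\frac{N_*}n\,W(0)=o_P(\tau^2).$$
Thus $\Lambda(v)=o_P(\tau)$.

*The case $d\le4$.* Now $\|v\|_{C^3}=O(n^{-12/25})$, so $v$ is admissible and the left side of (D.2) is $o(1/n)$. Apply the trapezoidal rule on each edge of $\mathcal M$. Since all degrees equal one, the sum over edges collapses to a sum over vertices:
$$\Lambda(v)=\frac4n\sum_{i=1}^{2n}s_iv(Z_i)+O\big(\|v\|_{C^3}\,\ell_*W(0)\big), \tag{D.3}$$
where $\ell_*$ is the length of the longest edge.

The first term has mean zero and standard deviation $\lesssim\|v\|_2/\sqrt n\le\kappa\sqrt{\tau/n}$. Since $S\gtrsim\kappa^{4-d}$, this is $\lesssim\tau\sqrt{\kappa/a}$. For $d\le3$, the second term is $o_P(1/n)$ by (F1) and $\ell_*\le\sqrt d$.

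For $d=4$ we use the two-edge exchange argument of [6]. Let $(x,y)\in\mathcal M$ have length $\ell$, and let $(x',y')\in\mathcal M$ have $x'$ within $\ell/8$ of the midpoint of $x$ and $y$. Optimality gives $(x'-x)\cdot(y'-y)\ge0$. Hence
$$|y'-x'|\,|x'-x|\ge(y-x')\cdot(x'-x)\ge\tfrac{15}{64}\ell^2,$$
so that $|y'-x'|\ge3\ell/8$.

By Chernoff's bound and a net, with probability tending to one, every ball centered in $\Omega$ of radius $r\in[n^{-1/8},1]$ contains $\gtrsim nr^4$ points of label $-1$. On this event, either $\ell_*\le8n^{-1/8}$ or $\ell_*^6\lesssim W(0)$. Therefore $\ell_*=O_P(n^{-1/12})$, and the second term of (D.3) is again $o_P(1/n)$.

*Conclusion in all dimensions.* Proposition 3.2, applied conditionally on $\omega$, gives $U(v)-U(0)\ge2\delta(v)^2+\Lambda(v)+R-R'$. By Markov's inequality,
$$\mathbb P\big(U(v)<U(0)+c\tau\big)\lesssim\kappa+\sqrt{\kappa/a}+o(1). \tag{D.4}$$

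### D.3. The Perturbation Is Undetectable

Let $h_q=-\operatorname{div}(m\nabla\psi_q)$. Given $(s,s')$, the likelihood ratio of the moved sample, averaged over $\omega$, has second moment
$$\mathbb E_{\omega,\omega'}\Big(1+\sum_{q,q'}\omega_q\omega'_{q'}c_qc_{q'}\int\frac{h_qh_{q'}}m\Big)^{2n}\le\mathbb E\,e^{\omega^\top B\omega'}.$$
Here $B=2nDJD$, with $D=\operatorname{diag}(4^jc_q)$ and $J_{qq'}=4^{-j-j'}\int h_qh_{q'}/m$.

By (D.1), $\|J\|_{\rm op}\lesssim1$. Therefore $\|B\|_{\rm HS}^2\lesssim n^2\sum_q(4^jc_q)^4=a^2$. Replacing each sign vector in turn by a standard Gaussian vector can only increase the expectation. So, for small $a$,
$$\mathbb E\,e^{\omega^\top B\omega'}\le\det(I-B^\top B)^{-1/2}\le e^{Ca^2}.$$
Hence the laws of $U(v)$ and $U(0)$ are within $O(a)$ in total variation.

Choose $\eta>0$ so small that $2\eta\sigma_n<c\tau$ for all large $n$. By (D.4),
$$\mathbb P(U(0)\le\eta\sigma_n)\le\mathbb P(U(v)\le\eta\sigma_n)+Ca\le\mathbb P(U(0)<-\eta\sigma_n)+C\big(a+\kappa+\sqrt{\kappa/a}\big)+o(1).$$
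Take $\kappa=a^3$. Then $\limsup_n\sup_m\mathbb P(|U(0)|\le\eta\sigma_n)\lesssim a$ for all sufficiently small $\eta$. Since $a$ is arbitrary, the proposition follows. ∎
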